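\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Short Proofs of Kolmogorov Complexity and Rigidity\\ in Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the work of Dobzinski and Shaulker on interim individually rational single-item auctions with correlated values. Their main theorem says that, for some distributions, every mechanism with a constant approximation ratio has an allocation function of Kolmogorov complexity polynomial in the size of the support. We give a one-page proof of a stronger statement: the complexity is linear in the size of the support, already with two bidders.

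The original proof goes through a technical theorem that embeds a prescribed partial allocation in a distribution, so that the revenue of a mechanism is bounded by its agreement with that allocation. Our proof does not need this theorem, but we give a short proof of its revenue guarantee as well, with the same parameters. The support of our embedding is exponential in the number of active bidders, whereas the original statement claims a polynomial bound. We show that the polynomial bound is false and that the exponential dependence is necessary.
\end{abstract}

\section{Introduction}

\subsubsection*{The Setting}

A seller offers one item to $n$ bidders whose private values come from a known, possibly correlated, distribution. She uses a deterministic dominant strategy mechanism and wants to maximize her expected revenue. What she can achieve depends on the participation constraint:
\begin{itemize}
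\item \emph{Ex-post individual rationality (IR)}: a truthful bidder never has negative profit.
\item \emph{Interim IR}: a truthful bidder has nonnegative expected profit given his own value.
\end{itemize}

Myerson \cite{My} solved the case of independent values. For correlated values and ex-post IR, Ronen's lookahead auction \cite{Ro} earns half of the optimum while selling only to the highest bidder. Under interim IR the seller can also charge fees that depend on the other bids. Cr\'emer and McLean \cite{CM} showed that such fees extract the entire welfare under a full rank condition, and Feldman and Lavi \cite{FL} compared the revenue attainable under the two constraints. Dobzinski and Shaulker \cite{DS} asked whether good interim IR mechanisms stay simple when the rank condition fails, and answered in the negative. This paper gives short proofs of their results. All references to \cite{DS} are to the arXiv version of December 2022.

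\subsubsection*{High Kolmogorov Complexity via Hidden Prices}

List the instances in the support and write down the winner of each. The main theorem of \cite{DS} states that the resulting string can have high Kolmogorov complexity for every mechanism with a constant approximation ratio. Its formal version \cite[Section 4.3.1]{DS} gives complexity $m$ on a support of size $O(m\log^2 n)$, for large $n$ and $m$, whenever the instances are listed in an order that is easy to describe (a \emph{natural} order). In Section~\ref{sec:kc} we prove the following strengthening.

\medskip\noindent\textbf{Theorem:} For every $0<c<1$ and $n\ge 2$ there are distributions with arbitrarily large support size $N$ for which every mechanism that earns a $c$-fraction of the optimal interim IR revenue has an allocation function of Kolmogorov complexity at least $c^2N/32-O(\log N)$, in every natural order.
\medskip

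The value of bidder $2$ serves as a signal, and each signal hides one good price for bidder $1$. Half of the time, independently of the signal, bidder $1$ has value $0$, and this makes fees useless. A good mechanism must therefore use many of the hidden prices, and these can be read off its allocation. Counting finishes the proof. The counting step is standard: a version of it appears in \cite{DS}, and Dughmi, Han and Nisan \cite{DHN} earlier proved description-length lower bounds for multi-item auctions that hold in every representation language. Giving geometrically spaced values probabilities inversely proportional to their size is the familiar equal-revenue device.

\subsubsection*{Rigidity via Independence}

The argument in \cite{DS} rests on \emph{rigidity}. Their main technical theorem \cite[Section 6.1]{DS} starts from a partial allocation $S$ of a certain form, with a parameter $c_S$, and builds a distribution that forces good mechanisms to follow $S$. This is of independent interest, since the winners in $S$ need not have high values. We reprove its revenue guarantee in Sections~\ref{sec:rigid} and~\ref{sec:proof}.

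\medskip\noindent\textbf{Theorem:} For every such $S$ there is a distribution on which a mechanism that agrees with a $\gamma$-fraction of $S$ earns at most a $(\gamma+c_S)$-fraction of the optimal revenue.
\medskip

We keep the plan of \cite{DS}: bidders earn a profit in some instances and return it as fees in others, and rare values limit these fees. Our simplification is to make the values \emph{independent} in the instances where fees are collected. A bidder's rare value then faces the same bids as his common value, so a single IR constraint controls all the fees at once. The proof needs no analysis of conditional probability matrices and no auxiliary thresholds.

\subsubsection*{The Size of the Support}

There is one clause of the technical theorem that we do not prove. It asserts that the support of the distribution has polynomial size, while ours is exponential in the number of active bidders. In Section~\ref{sec:support} we show that this clause is false.

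\medskip\noindent\textbf{Theorem:} For every $a\ge2$ there is a set $S$ of size $a^2$, with $a$ active bidders, for which every distribution with the above guarantee has support size at least $2^{a-10}$.
\medskip

The derivation of the main theorem in \cite{DS} uses the polynomial bound. Our proof in Section~\ref{sec:kc} does not, so the main theorem stands, as do the applications in \cite{DS} that use only the revenue guarantee.

\section{Preliminaries}

We use the model of \cite{DS}. Values are nonnegative. A mechanism $M=(x,p)$ is defined on a product domain that contains the support and all other instances under discussion. In each instance $v$ we have $x_i(v)\in\{0,1\}$ and $\sum_i x_i(v)\le1$, and the payments $p_i(v)$ may have either sign. The \emph{profit} of bidder $i$ is $\pi_i(v)=v_ix_i(v)-p_i(v)$. We write $(t,w)$ for the instance in which bidder $i$ has value $t$ and the others have values $w$. Throughout, a \emph{mechanism} is deterministic, dominant strategy incentive compatible and interim IR.

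We specify a distribution by positive weights $\mu(v)$ on a finite support. The weights need not sum to $1$, since scaling affects neither IR nor ratios of revenues. Interim IR says that
\[
U_i(t):=\sum_{v:\,v_i=t}\mu(v)\pi_i(v)\ \ge\ 0\qquad\text{for all $i$ and $t$.}
\]
The revenue is the welfare minus the profits:
\begin{equation}\label{eq:rev}
\REV(M):=\sum_v\mu(v)\sum_ip_i(v)=\sum_v\mu(v)\sum_iv_ix_i(v)-\sum_{i,t}U_i(t).
\end{equation}
We let $\OPT$ be the supremum of $\REV(M)$, and call $\REV(M)/\OPT$ the \emph{approximation ratio} of $M$.

To build mechanisms we offer each bidder a \emph{price} and charge him a \emph{fee}, both depending only on the other bids. He always pays the fee. He wins and also pays the price if his value is above the price, and a fixed rule decides ties. Any such rule is incentive compatible. Conversely, the two incentive constraints between values $t'<t$ give
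\begin{equation}\label{eq:ic}
(t-t')\,x_i(t',w)\ \le\ \pi_i(t,w)-\pi_i(t',w)\ \le\ (t-t')\,x_i(t,w).
\end{equation}
We need one standard consequence.

\begin{lemma}\label{lem:line}
Fix a bidder $i$, values $w$ of the others, and a finite set $Y$ of values of $i$ with minimum $\ell$. Let $\theta$ be the least $t\in Y$ such that $i$ wins in $(t,w)$, or $\infty$ if there is none. Then for every $t\in Y$, bidder $i$ wins in $(t,w)$ if and only if $t\ge\theta$, and
\[
\pi_i(t,w)\ \ge\ \pi_i(\ell,w)+(t-\theta)^+ .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ic}, both $x_i(\cdot,w)$ and $\pi_i(\cdot,w)$ are nondecreasing. If $t\ge\theta$, then \eqref{eq:ic} also gives $\pi_i(t,w)\ge\pi_i(\theta,w)+t-\theta$.
\end{proof}

\section{Kolmogorov Complexity}\label{sec:kc}

\subsection{Natural Orders}

Let $K(\cdot)$ denote Kolmogorov complexity in bits, where every program is given $n$. Logarithms are in base $2$. For an order $\prec$ on a support $G$, let $G_\prec$ be the list of its instances in this order. The \emph{allocation string} $s_\prec$ of a mechanism records the winner of each instance in $G_\prec$, or $0$ if there is none. As in \cite{DS}, the order is \emph{natural} if $K(G_\prec)=O(\log|G|)$.

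\subsection{The Complexity of Every Approximation}

Fix $0<c<1$, $n\ge2$ and $m\ge1$. Let $k=\lceil14/c\rceil$ and $P=\{k,k^2,\dots,k^k\}$, and let
\[
G=(\{0\}\cup P)\times\{1/m,2/m,\dots,1\}\times\{0\}^{n-2},\qquad N=|G|=(k+1)m .
\]
The grid $G$ is determined by $k$ and $m$, so it does have natural orders, such as the lexicographic one.

\begin{theorem}\label{thm:kc}
There is a distribution with support $G$ such that for every mechanism with approximation ratio at least $c$ and every order $\prec$,
\[
K(s_\prec)\ \ge\ cm/2-2K(G_\prec)-O(1).
\]
In particular, $K(s_\prec)\ge c^2N/32-O(\log N)$ for every natural order.
\end{theorem}

We write $(t,j)$ for the instance $(t,j/m,0,\dots,0)$. Each vector $\sigma\in P^m$ of hidden prices defines a distribution with support $G$:
\[
\mu(t,j)=\begin{cases}1/t&\text{if }t=\sigma_j,\\ 1/(kt)&\text{if }t\in P\setminus\{\sigma_j\},\end{cases}
\qquad\qquad \mu(0,j)=\sum_{t\in P}\mu(t,j).
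\]
Given a mechanism, let $\theta_j$ be the least $t\in\{0\}\cup P$ such that bidder $1$ wins in $(t,j)$, or $\infty$ if there is none.

\begin{lemma}\label{lem:match}
If the approximation ratio is at least $c$, then $\theta_j=\sigma_j$ for at least $cm/2$ indices $j$.
\end{lemma}
\begin{proof}
Offering bidder $1$ the price $\sigma_j$ when bidder $2$ bids $j/m$, and letting him win ties, shows that $\OPT\ge m$. We now bound the revenue of an arbitrary mechanism, using $\sum_{d\ge1}k^{-d}\le2/k$.

By interim IR, a bidder's total payment is at most the total value he receives. So bidders $3,\dots,n$ pay at most $0$. Bidder $2$, whose value is at most $1$, pays at most the total weight, which is $2\sum_j\mu(0,j)\le4m/k$.

By Lemma~\ref{lem:line}, bidder $1$ pays at most $\theta_j-\pi_1(0,j)$ in $(t,j)$ if $t\ge\theta_j$, and at most $-\pi_1(0,j)$ otherwise. The instances with index $j$ have total weight $2\mu(0,j)$. Hence his total payment is at most
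\[
\sum_j R_j-2\sum_j\mu(0,j)\pi_1(0,j)=\sum_jR_j-2U_1(0)\le\sum_jR_j,
\qquad\text{where } R_j=\sum_{t\ge\theta_j}\theta_j\,\mu(t,j).
\]
If $\theta_j\in\{0,\infty\}$ then $R_j=0$. Otherwise the terms with $t>\theta_j$ add up to at most $2/k$, and the term $t=\theta_j$ equals $1$ if $\theta_j=\sigma_j$ and $1/k$ if not. Altogether,
\[
cm\ \le\ \REV(M)\ \le\ |\{j:\theta_j=\sigma_j\}|+7m/k ,
\]
and $7/k\le c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kc}]
Let $h=\lceil cm/2\rceil$ and choose $\sigma\in P^m$ uniformly at random. A fixed vector $\theta$ matches $\sigma$ in at least $h$ coordinates with probability at most
\[
\binom mh k^{-h}\le\Big(\frac{em}{hk}\Big)^h\le\Big(\frac e7\Big)^h\le2^{-h}.
\]
Fewer than $2^h$ vectors have complexity below $h$, so some $\sigma$ is matched in $h$ coordinates by none of them. Take the distribution defined by this $\sigma$. By Lemma~\ref{lem:match}, every mechanism with approximation ratio at least $c$ has $K(\theta)\ge h$. A fixed program computes $\theta$ from $s_\prec$ and $G_\prec$, so $K(\theta)\le K(s_\prec)+2K(G_\prec)+O(1)$. The last assertion follows from $k+1\le16/c$.
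\end{proof}

For fixed $n$ and $c$ the bound is tight up to a constant factor, since $s_\prec$ has only $N$ symbols. To recover the parameters of \cite[Section 4.3.1]{DS}, replace $m$ by $m\lceil\log^2n\rceil$. The support then has size $O(m\log^2n)$ and the complexity is $\Omega(m\log^2n)$ bits. For large $n$ and $m$ this exceeds $m$, even if programs are measured in symbols of $[n]$, as they are there.

The mechanism that certifies $\OPT\ge m$ is ex-post IR, so the theorem holds for ex-post IR mechanisms too. High complexity alone therefore does not separate the two notions of IR. Rigidity does \cite[Section 3.2]{DS}, and we turn to it next.

\section{Embedding a Partial Allocation in a Rigid Distribution}\label{sec:rigid}

The following definitions restate those of \cite[Section 6]{DS}.

\begin{definition}
An \emph{$m$-divisible set with unique thresholds} for $n\ge3$ bidders consists of
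\begin{itemize}
\item \emph{base vectors} $b^j=(b_{1j},\dots,b_{nj})$ for $j\in[m]$, with positive entries;\footnote{Positivity is implicit in \cite{DS}, whose construction uses positive values smaller than all the base values.}
\item nonempty sets $A_j\subseteq[n]$ of \emph{active} bidders, and \emph{thresholds} $u_{ij}>b_{ij}$ for $i\in A_j$.
\end{itemize}
For each bidder $i$, all the numbers $b_{ij}$ and $u_{ij}$ are required to be distinct. We write $S=\{(i,j):i\in A_j\}$ and $A=\bigcup_jA_j$. A mechanism \emph{agrees} with $(i,j)\in S$ if bidder $i$ wins in $(u_{ij},b^j_{-i})$. Its \emph{agreement ratio} is the fraction of the pairs in $S$ with which it agrees.
\end{definition}

\begin{definition}
For $j\in[m]$ let $\Delta_j=\min_{i\in A_j}(u_{ij}-b_{ij})$ and $\alpha_j=\max_{i\in[n]}b_{ij}/\Delta_j$. For $i\in A$ let $B_i=\{b_{ij}:(i,j)\in S\}$ and $g_i=1/(1-\rho_i)$, where $\rho_i$ is the largest ratio of an element of $B_i$ to the next larger one ($\rho_i=0$ if $|B_i|=1$). Put
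\[
\alpha=\sum_j\alpha_j,\qquad g=\sum_{i\in A}g_i,\qquad c_S=\frac{g+\alpha}{|S|}.
\]
\end{definition}

\begin{theorem}\label{thm:rigid}
For every $m$-divisible set $S$ with unique thresholds there is a distribution, with support size $|S|+|A|+\sum_j2^{|A_j|}$, on which every mechanism with agreement ratio at most $\gamma$ has approximation ratio at most $\min\{c_S+\gamma,1\}$. Moreover, every mechanism with agreement ratio less than $1$ has approximation ratio less than $1$.
\end{theorem}

The two assertions together are what \cite{DS} call rigidity with a $c_S$-almost linear revenue disagreement function.

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:proof}

\subsection{Part 1: the Construction}

Let $\delta>0$ be small, and in particular smaller than every $b_{ij}$. The constants in $O(\delta)$ depend only on $S$. The support has two kinds of instances.
\begin{itemize}
\item \textbf{A cube for each $j\in[m]$.} For every $T\subseteq A_j$, let $b^{j,T}$ be obtained from $b^j$ by raising each bidder $i\in T$ to $u_{ij}$. Its weight is $\delta^{|T|}/\Delta_j$.
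\item \textbf{An axis for each $i\in A$.} For every $t\in B_i\cup\{\delta\}$, let $te_i$ be the instance in which bidder $i$ has value $t$ and all others have value $0$. Its weight is $1/t$.
\end{itemize}
The support has the stated size. Since each bidder's base values and thresholds are distinct, we have:

\begin{observation}\label{obs}
Let $(i,j)\in S$. Bidder $i$ has value $\delta$ only in $\delta e_i$. He has value $u_{ij}$ only in the instances $b^{j,T}$ with $i\in T$. He has value $b_{ij}$ only in $b_{ij}e_i$ and in the instances $b^{j,T}$ with $i\notin T$.
\end{observation}

\subsection{Part 2: Analysis of the Revenue}

\begin{proposition}\label{prop:low}
$\OPT\ge|S|+|A|+\alpha-O(\delta)$.
\end{proposition}

\begin{proposition}\label{prop:up}
A mechanism $M$ with agreement ratio $\gamma$ satisfies $\REV(M)\le\gamma|S|+g+\alpha+O(\delta)$. If $\gamma<1$, it also satisfies $\REV(M)\le|S|+|A|+\alpha-1+O(\delta)$.
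\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Since $|A|\ge1$ and $\alpha>0$, for small enough $\delta$ the propositions give $\OPT\ge|S|+1$ and
\[
\REV(M)\le\gamma|S|+(g+\alpha)\Big(1+\frac1{|S|}\Big)\le(\gamma+c_S)(|S|+1).
\]
For small enough $\delta$ they also give $\REV(M)\le\OPT-\frac12$ whenever $\gamma<1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}

Consider the following offers to bidder $i$.
\begin{itemize}
\item If $i\in A$ and all the others bid $0$, his price is $\delta$ and he wins ties.
\item If the others bid $b^j_{-i}$, his price is $b_{ij}$. One fixed highest bidder of $b^j$ wins ties, and the rest lose them. If $i\in A_j$, he is also charged the fee $(1-\delta/b_{ij})\Delta_j$.
\end{itemize}
In all other cases he loses and pays nothing.

The allocation is feasible. If two bidders receive offers in an instance $v$, the value of any third bidder shows that both offers are of the first kind, or that both are of the second kind with the same $j$. So $v=0$, where nobody wins, or $v=b^j$, where one bidder wins.

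The mechanism is interim IR. Only fees can make a profit negative, and within the support the fee of $(i,j)$ is charged only in $b^{j,\{i\}}$ and $b^j$. In $b^{j,\{i\}}$, the profit of bidder $i$ is at least $u_{ij}-b_{ij}-\Delta_j\ge0$. In $b^j$, his weighted profit is $-(1-\delta/b_{ij})$, which is exactly offset by his weighted profit in $b_{ij}e_i$.

Finally, all payments are nonnegative. Each $\delta e_i$ contributes $1$ to the revenue, and each $b^j$ contributes $\alpha_j+\sum_{i\in A_j}(1-\delta/b_{ij})$. \qed

\subsection{Proof of Proposition~\ref{prop:up}}

For $i\in A$, let $\theta_i$ be the least $t\in B_i\cup\{\delta\}$ such that $i$ wins in $te_i$, or $\infty$ if there is none. Call the value $b_{ij}\in B_i$ \emph{missed} if $M$ does not agree with $(i,j)$. The key point is that a missed value keeps the profit that it earns on the axis.

\begin{claim}\label{cl:miss}
If $b_{ij}$ is missed, then $U_i(b_{ij})\ge(1-\theta_i/b_{ij})^+-O(\delta)$.
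\end{claim}
\begin{proof}
By Observation~\ref{obs} and interim IR, $\pi_i(\delta e_i)\ge0$. So by Lemma~\ref{lem:line}, the instance $b_{ij}e_i$ contributes at least $(1-\theta_i/b_{ij})^+$ to $U_i(b_{ij})$. The rest of $U_i(b_{ij})$ comes from the cube. By \eqref{eq:ic}, with all sums over $T\subseteq A_j\setminus\{i\}$,
\[
\sum_T\mu(b^{j,T})\,\pi_i(b^{j,T})\ \ge\ \sum_T\mu(b^{j,T})\,\pi_i(b^{j,T\cup\{i\}})-(u_{ij}-b_{ij})\sum_T\mu(b^{j,T})\,x_i(b^{j,T\cup\{i\}}).
\]
The first sum on the right equals $U_i(u_{ij})/\delta\ge0$. In the second sum the term $T=\emptyset$ vanishes because $b_{ij}$ is missed, and all other terms are $O(\delta)$.
\end{proof}

We now apply \eqref{eq:rev}. The welfare in the cubes is at most $\alpha+O(\delta)$. On the axis of bidder $i$, each value $t\ge\theta_i$ adds $1$ to the welfare, and the other values add nothing. Using Claim~\ref{cl:miss} for the missed values and $U_i(t)\ge0$ for all others, we get
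\[
\REV(M)\le\alpha+\sum_{i\in A}r_i+O(\delta),\qquad\text{where }
r_i=\sum_{\substack{t\in B_i\cup\{\delta\}\\ t\ge\theta_i}}\begin{cases}\theta_i/t&\text{if $t$ is missed,}\\1&\text{otherwise.}\end{cases}
\]
Let $a_i$ be the number of values in $B_i$ that are not missed, so that $\sum_ia_i=\gamma|S|$ and $\sum_i|B_i|=|S|$. There are two cases.
\begin{itemize}
\item If $\theta_i=\delta$, then $r_i\le a_i+1+O(\delta)$.
\item If $\theta_i>\delta$, then $r_i\le|B_i|$, and also $r_i\le a_i+(1+\rho_i+\rho_i^2+\cdots)=a_i+g_i$.
\end{itemize}
Since $g_i\ge1$, in both cases $r_i\le a_i+g_i+O(\delta)$, which gives the first bound. For the second, note that $r_i\le|B_i|+1$ always. If $\gamma<1$ then some bidder has $a_i<|B_i|$, and for him both cases give $r_i\le|B_i|+O(\delta)$. \qed

\section{The Support Must Be Exponential}\label{sec:support}

The statement in \cite[Section 6.1]{DS} bounds the support size by $5|S|+m+\sum_j|A_j|^2$. We show that no construction achieves this.

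\begin{theorem}\label{thm:support}
For every $a\ge2$ there is an $a$-divisible set $S$ with unique thresholds and $|A_1|=\dots=|A_a|=a$ with the following property. Suppose that on some distribution, for every $\gamma$, every mechanism with agreement ratio at most $\gamma$ has approximation ratio at most $c_S+\gamma$. Then the support of this distribution has size $N\ge2^{a-10}$.
\end{theorem}

For $a=25$ this gives $N\ge32768$, whereas $5|S|+m+\sum_j|A_j|^2=18775$.

\begin{definition}
A value $t$ of bidder $i$ is \emph{exposed} if for some $w$ the support contains $(t,w)$ but no instance $(t',w)$ with $t'\ne t$.
\end{definition}

A fee charged against such a $w$ is paid by the value $t$ alone, so the seller can take all of its profit. This is the simplest case of the side bets of \cite{CM}. It is also where the argument of \cite{DS} breaks. Their subdistribution $R$ (Section 7.2.4) adds instances in which two active bidders leave the base vector. The base value of any third active bidder is then exposed, contrary to the observation in their Appendix B.7. The next lemma, a folklore hypercube argument, shows that small supports always expose many values.

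\begin{lemma}\label{lem:cube}
In every instance of a support of size $N$, at most $\log N$ bidders have values that are not exposed.
\end{lemma}
\begin{proof}
Let $v$ be in the support, and let $L$ be a set of bidders whose values in $v$ are not exposed. We show by induction on $|L|$ that at least $2^{|L|}$ instances of the support coincide with $v$ outside $L$. This is clear for $L=\emptyset$. Otherwise pick $i\in L$. Some $v'$ in the support differs from $v$ exactly in coordinate $i$. The induction hypothesis applies to both $v$ and $v'$ with the set $L\setminus\{i\}$, and the two resulting families differ in coordinate $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $n=a+1$. For $i,j\in[a]$ let $A_j=[a]$, $b_{ij}=2^{-j}$, $u_{ij}=1+2^{-j}$ and $b_{nj}=2+2^{-j}$. Then $g_i=2$ and $\alpha_j\le3$, so $c_S\le5/a$.

Fix a distribution with support size $N$ and any mechanism $M$. Call $(i,j)\in S$ \emph{protected} if $b^j$ is in the support and the value $b_{ij}$ of bidder $i$ is not exposed. By Lemma~\ref{lem:cube}, at most a $(\log N)/a$ fraction of $S$ is protected. We turn $M$ into a mechanism $M'$ that agrees with no unprotected pair, by applying two steps to each such pair $(i,j)$. Below, $x_i$ and $\pi_i$ refer to $M$, and $u=u_{ij}$, $w=b^j_{-i}$.
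\begin{enumerate}
\item For every $t\le u$, let bidder $i$ lose in $(t,w)$ and pay $-\pi_i(u,w)$. By \eqref{eq:ic}, this changes nothing if he lost in $(u,w)$, and otherwise it amounts to a price of $u$ with a fee of $-\pi_i(u,w)$. So incentive compatibility and feasibility are preserved. His profit in $(t,w)$ rises by $d(t)=\pi_i(u,w)-\pi_i(t,w)\in[0,u-t]$, and his payment falls by $t\,x_i(t,w)+d(t)\le u<2$.
\item If $b^j$ is in the support, then $b_{ij}$ is exposed, say by $w^*$. Charge bidder $i$ an additional fee of $\mu(b^j)\,d(b_{ij})/\mu(b_{ij},w^*)$ against $w^*$. Within the support only the value $b_{ij}$ pays it, and it takes back exactly what this value gained in $b^j$. So interim IR is preserved.
\end{enumerate}

We bound the loss in revenue. In every instance affected by Step 1, the value of bidder $n$ exceeds $2$ and determines $j$. Hence an instance other than a base vector is affected by at most one pair, and the payments in it fall by less than $2$. In a base vector $b^j$, Step 2 recovers the terms $d(b_{ij})$, and the remaining loss is at most $\sum_{i\le a}b_{ij}x_i(b^j)<2$. Let $M''$ offer the price $2$ to bidder $n$ and nothing to the others. It collects $2$ in each affected instance, so
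\[
\REV(M)\le\REV(M')+\REV(M'').
\]
The agreement ratio of $M'$ is at most $(\log N)/a$, and that of $M''$ is $0$. The assumed guarantee thus gives $\REV(M)\le(2c_S+(\log N)/a)\cdot\OPT$ for every $M$. Therefore $\log N\ge a(1-2c_S)\ge a-10$.
\end{proof}

For this $S$, Theorem~\ref{thm:rigid} gives support size $a2^a+a^2+a$, which is optimal up to a factor of $O(a)$.

\end{document}
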